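\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\def\er{\mathbb R}
\def\en{\mathbb N}
\def\epsilon{\varepsilon}
\def\id{\operatorname{id}}
\def\step#1#2{\par\vskip 5pt\noindent{\bf Step #1. #2. }}

\title[A smooth homeomorphism that cannot be approximated]{A smooth homeomorphism in dimension three that cannot be approximated by diffeomorphisms in higher order Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a $C^\infty$ homeomorphism of $\er^3$ whose Jacobian is positive outside one point and which is not a limit of diffeomorphisms in the $C^3$ norm. Hence the Ball-Evans approximation problem in $W^{k,p}$ has a negative answer in every dimension $n\geq 3$ once $k>3+n/p$. For $n=3$ we show that this threshold is sharp for our mapping, and that elastic energies with higher gradients need not have a minimizing sequence of diffeomorphisms.
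\end{abstract}

\maketitle

\section{Introduction}

In this paper we show that the approximation of homeomorphisms by diffeomorphisms can fail in dimension three if higher derivatives are required to converge. The question originates in Nonlinear Elasticity. A deformation of a body $\Omega\subset\er^n$ is a mapping $f:\Omega\to\er^n$, and one looks for minimizers of $\int_\Omega W(Df)$ with given boundary values, see \cite{B,Ci}. The stored energy $W$ is supposed to satisfy
\begin{itemize}
\item[(W1)] $W(A)\to+\infty$ as $\det A\to0+$,
\item[(W2)] $W(A)=+\infty$ for $\det A\leq 0$.
\end{itemize}
Since matter should neither break nor interpenetrate, the natural competitors are Sobolev homeomorphisms with Jacobian $J_f=\det Df>0$ a.e. Both for regularity theory and for numerical methods one would like to have a minimizing sequence of diffeomorphisms. This leads to the Ball-Evans problem \cite{B2}: is every Sobolev homeomorphism a limit of diffeomorphisms in the Sobolev norm?

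For first derivatives a lot is known. In the plane the answer is positive, by Iwaniec, Kovalev and Onninen \cite{IKO} for $1<p<\infty$ and by Hencl and Pratelli \cite{HP} for $p=1$. Mappings with a single singular point had been treated earlier by Mora-Corral \cite{M}. In dimension three uniform approximation goes back to Munkres \cite{Mu}, and a positive answer in $W^{1,p}$ for all $1\leq p<\infty$ is given in two recent preprints of OpenAI \cite{O1,O2}. For $n\geq4$ and $1\leq p<[n/2]$ the answer is negative, because the Jacobian of a Sobolev homeomorphism may change sign (see Hencl and Vejnar \cite{HV} and Campbell, Hencl and Tengvall \cite{CHT}).

Many models also contain a higher gradient, i.e. the energy has the form
\begin{equation}\label{energy}
\int_\Omega\bigl(W(Df)+\delta_0|D^kf|^p\bigr),\qquad k\geq2,\ \delta_0>0,
\end{equation}
see Toupin \cite{T} for $k=2$ and Ball, Currie and Olver \cite{BCO} for arbitrary $k$. Then we need approximation in $W^{k,p}$. Its study was started by Campbell and Hencl \cite{CH}, who approximated planar $W^{2,1}$ homeomorphisms outside a set of small measure; see also D'Onofrio \cite{D} and the survey \cite{H}. In high dimensions differential topology gives an obstruction. Indeed, let $\gamma$ be a diffeomorphism of $\mathbb S^6$ which does not extend to a diffeomorphism of the ball (see Milnor \cite{Mi}). Then $\xi\mapsto e^{-1/|\xi|}\gamma(\xi/|\xi|)$ is a smooth homeomorphism which is not a $C^1$ limit of diffeomorphisms.

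Neither of these two mechanisms is available for $n=3$. There the Jacobian of a Sobolev homeomorphism cannot change sign, and an isolated singular point can always be removed by a change in an arbitrarily small ball (see Lemma \ref{filling}). Our first result shows that approximation fails nevertheless, even for a $C^\infty$ mapping with a single singular point. As far as we know, it is the first counterexample to a problem of this type in dimension three. Throughout, a diffeomorphism is an injective $C^1$ mapping whose Jacobian vanishes nowhere.

\begin{thm}\label{main}
There are a ball $\Omega\subset\er^3$ centered at the origin, a number $\epsilon>0$ and a $C^\infty$ homeomorphism $f:\er^3\to\er^3$ such that
\begin{itemize}
\item[$(i)$] $f$ is the identity outside a compact subset of $\Omega$ and $J_f>0$ on $\er^3\setminus\{0\}$,
\item[$(ii)$] the Jacobian of every $g\in C^3(\overline\Omega,\er^3)$ with $\|f-g\|_{C^3(\overline\Omega)}<\epsilon$ vanishes at some point of $\Omega$.
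\end{itemize}
Moreover, for $n>3$ the homeomorphism $f\times\id_{\er^{n-3}}$ is not a $C^3$ limit of diffeomorphisms on any neighborhood of the origin in $\er^n$.
\end{thm}

By scaling we can place $f$ in any open subset of $\er^3$. In our second result we pass to Sobolev spaces. Above the exponent of the embedding into $C^3$ even weak approximation is impossible. Below this exponent our mapping can be approximated, which confirms that the obstruction is not topological.

\begin{thm}\label{sobolev}
Let $f$ and $\Omega$ be as constructed in Theorem \ref{main}, let $k\in\en$ and $1\leq p<\infty$.
\begin{itemize}
\item[$(i)$] Let $k>3+\frac3p$. If diffeomorphisms $g_m\in W^{k,p}(\Omega,\er^3)$ converge to $f$ in $L^1(\Omega)$, then $\|g_m\|_{W^{k,p}(\Omega)}\to\infty$. For $k>3+\frac np$ the same holds for $f\times\id_{\er^{n-3}}$ on any ball in $\er^n$ centered at the origin.
\item[$(ii)$] Let $k<3+\frac3p$. Then there are $C^\infty$ diffeomorphisms $g_m$ of $\er^3$, equal to the identity outside $\Omega$, such that $g_m\to f$ in $W^{k,p}(\Omega)$ and in $C^2(\overline\Omega)$.
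\end{itemize}
\end{thm}

Our last result concerns the question about minimizing sequences from which the Ball-Evans problem started. It gives a Lavrentiev gap between homeomorphisms and diffeomorphisms for an energy \eqref{energy} with a smooth body force and with the identity as boundary data. Gaps of a different kind are known in first order elasticity, see e.g. \cite{FHM,BHMR}.

\begin{thm}\label{gap}
Let $\Omega$ be the ball from Theorem \ref{main}, let $k\geq5$ and $\delta_0>0$. There are $\zeta\in C_c^\infty(\Omega,\er^3)$ and a convex function $\varphi:\er\to[0,\infty]$, finite on $(0,\infty)$, such that $W(A)=|A|^2+\varphi(\det A)$ satisfies {\rm(W1)} and {\rm(W2)} and the functional
$$
E(g)=\int_\Omega\bigl(W(Dg)+\delta_0|D^kg|^2-\langle\zeta,g\rangle\bigr),\qquad g\in\id+W^{k,2}_0(\Omega,\er^3),
$$
satisfies
$$
\inf\{E(g):\ g\text{ is a }C^\infty\text{ homeomorphism}\}<\inf\{E(g):\ g\text{ is a diffeomorphism}\}.
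$$
\end{thm}

Some restriction on $\varphi$ is needed here. If $\varphi$ blows up fast enough, then finite energy already forces the Jacobian to be positive, see Healey and Kr\"omer \cite{HKr}.

Let us explain the idea of the construction. The Taylor series of $f$ at the origin is
$$
(x^2z,\ y^2z,\ 0).
$$
This mapping is far from injective, and its first two coordinates have dependent gradients on the three coordinate planes. We repair it by corrections which vanish to infinite order at the origin. On each of the twelve coordinate quadrants the degeneracy can be resolved in two ways, and we record the choice by a sign. We arrange that in every coordinate plane three quadrants get the sign $+$ and one gets the sign $-$. A diffeomorphism which is $C^3$ close to $f$ has the same signs. It has to keep them on smaller and smaller scales, down to the scale where its linear and quadratic Taylor terms become visible. On that scale the signs are given by a homogeneous polynomial. Such a polynomial is even or odd, so it cannot be positive on three quadrants of a plane and negative on the fourth.

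This property of three quadrants is classical in real algebraic geometry, see e.g. \cite{ABR}. Isolated critical points of mappings from $\er^3$ to $\er^2$ were studied up to topological equivalence by Church and Timourian \cite{CT}, and Lemma \ref{third} below is in the spirit of their work. The closest question in singularity theory that we know of is the problem of Teissier, whether a topologically trivial critical point of one real analytic function can be removed by a small deformation. For two variables it was solved positively by Gusein-Zade \cite{GZ}.

Our results do not decide the second order problem in $W^{2,p}$ posed in \cite{H}, since by Theorem \ref{sobolev} $(ii)$ our mapping can be approximated there. They also say nothing about the plane. Finally, we use corrections which are not analytic in an essential way, and we do not know whether there is a real analytic counterexample in $\er^3$.

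\section{Preliminaries}

We write $\xi=(x,y,z)$ for points of $\er^3$ and we put $r=\sqrt{x^2+y^2}$. The open ball with center $0$ and radius $\rho$ is denoted by $B_\rho$ and the scalar product by $\langle\cdot,\cdot\rangle$. Smooth means $C^\infty$. A smooth function is flat at a point if it vanishes there together with all its derivatives. The value of a constant $C$ may change from line to line. We fix the function
$$
\eta(t)=e^{-1/t}\text{ for }t>0,\qquad\eta(t)=0\text{ for }t\leq0.
$$
It satisfies $0\leq\eta(t)\leq|t|$. If $\varrho>0$ and $m$ are smooth and positively homogeneous on $\er^2\setminus\{0\}$ and $\varrho$ has positive degree, then $\eta(\varrho)m$ extends to a smooth function on $\er^2$ which is flat at the origin.

\subsection{Pairs of functions}
Let $h=(h_1,h_2)$ be a $C^1$ mapping from an open subset of $\er^3$ to $\er^2$. We define
\begin{equation}\label{defab}
X_h=(X_h^1,X_h^2,X_h^3)=\nabla h_1\times\nabla h_2,\qquad a_h=xX_h^1+yX_h^2,\qquad b_h=yX_h^1-xX_h^2.
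\end{equation}
A critical point of $h$ is a point where $X_h=0$. The mapping $h$ is constant along the trajectories of $X_h$, and for every $C^1$ function $w$ we have
\begin{equation}\label{jac}
J_{(h,w)}=\langle X_h,\nabla w\rangle.
\end{equation}
In particular, the first two coordinates of a diffeomorphism have no critical point.

Our model is the cubic mapping
$$
P(\xi)=(x^2z,\ y^2z).
$$
Let $L$ be the vector field $(x,y,-2z)$, which acts on functions as $xD_x+yD_y-2zD_z$. A direct computation gives
\begin{equation}\label{model}
X_P=-2xyz\,L,\qquad a_P=-2xyz\,r^2,\qquad b_P=0.
\end{equation}
With $e=(y,-x,0)$ we have $b_h=\det(\nabla h_1,\nabla h_2,e)$, $\nabla P_2\times e=y^2L$ and $e\times\nabla P_1=-x^2L$. Hence for every $C^1$ mapping $R=(R_1,R_2)$
\begin{equation}\label{linear}
b_{P+R}=\ell_R+b_R,\qquad\text{where }\ \ell_R=y^2LR_1-x^2LR_2.
\end{equation}

\subsection{A distribution of signs}
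Let $\mathcal Q$ be the set of points in $\er^3$ with exactly one zero coordinate. It consists of twelve open quadrants. We define $\sigma:\mathcal Q\to\{-1,1\}$ by $\sigma=-1$ on
\begin{equation}\label{defsigma}
\{x=0,\ y>0,\ z>0\}\cup\{z=0,\ x>0,\ y>0\}\cup\{y=0,\ x>0,\ z<0\}
\end{equation}
and by $\sigma=1$ on the other nine quadrants.

\begin{lemma}\label{parity}
Let $R:\er^3\to\er^2$ be a homogeneous polynomial mapping of degree one or two such that $\sigma\ell_R\geq0$ on $\mathcal Q$. If the degree is one, then $R=0$. If the degree is two, then
$$
R=(\alpha xz+\gamma x^2,\ \beta yz+\gamma y^2)\quad\text{for some }\alpha,\beta,\gamma\in\er.
$$
\end{lemma}

\begin{proof}
The polynomial $\ell_R$ is homogeneous and hence even or odd. Fix a coordinate plane. Exactly one of its quadrants $Q$ has $\sigma=-1$. If $\ell_R$ is even, then $\ell_R\leq0$ on $Q$ and $\ell_R\geq0$ on $-Q$ imply that $\ell_R=0$ on $Q$. If $\ell_R$ is odd, then it vanishes on the other two quadrants, because they are opposite and $\ell_R\geq0$ on both. In either case $\ell_R$ vanishes on the whole plane.

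From the planes $\{x=0\}$ and $\{y=0\}$ we obtain $LR_1=xm_1$ and $LR_2=ym_2$ with homogeneous polynomials $m_1,m_2$. From the third plane we then obtain
$$
y\,m_1(x,y,0)=x\,m_2(x,y,0).
$$
In degree one $m_1$ and $m_2$ are constants, and so they are zero. In degree two it follows that $m_1=\alpha'z+\gamma'x$ and $m_2=\beta'z+\gamma'y$. Finally, $L$ multiplies the monomial $x^iy^jz^l$ by $i+j-2l$, and this number is nonzero if $i+j+l\in\{1,2\}$. The conclusion follows with $\alpha=-\alpha'$, $\beta=-\beta'$ and $\gamma=\gamma'/2$.
\end{proof}

\subsection{Filling of spheres}
We need the following standard fact from three-dimensional topology.

\begin{lemma}\label{filling}
Let $F$ be a smooth injective mapping of a neighborhood of $\overline{B_\rho}\subset\er^3$ into $\er^3$ with $J_F>0$ on $\partial B_\rho$. Then there is a smooth diffeomorphism $H$ of $\er^3$, equal to the identity outside a compact set, such that $H=F$ near $\partial B_\rho$ and $H(B_\rho)=F(B_\rho)$.
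\end{lemma}

\begin{proof}
The set $F(\overline{B_\rho})$ is the compact region bounded by the smoothly embedded sphere $F(\partial B_\rho)$. By Alexander's theorem it is diffeomorphic to a closed ball, see \cite[Theorem 1.1]{Ha}. Every orientation preserving diffeomorphism of $\mathbb S^2$ is smoothly isotopic to the identity \cite{S}. Therefore $F|_{\partial B_\rho}$ extends to a diffeomorphism of $\overline{B_\rho}$ onto $F(\overline{B_\rho})$. By the uniqueness of collars we may assume that it agrees with $F$ near $\partial B_\rho$, and we continue it by $F$ to a slightly larger closed ball. By the disc theorem, every orientation preserving embedding of a closed ball into $\er^3$ extends to a diffeomorphism of $\er^3$ which is the identity outside a compact set. For the last two facts see \cite[Chapter 8]{Hi}.
\end{proof}

\section{Construction of the homeomorphism}

The first two coordinates of our mapping are explicit. We set
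\begin{equation}\label{defPhi}
\begin{aligned}
s&=zr^2+\eta(z)-\eta(-z),\\
\psi&=\eta(r)(r-x-y),\\
u&=x^2z-\eta(-z)+\psi-\eta(s)y-\eta(-s)x
\end{aligned}
\qquad\text{and}\qquad\Phi=(u,\ s-u).
\end{equation}
Then $\Phi:\er^3\to\er^2$ is smooth and $\Phi-P$ is flat at the origin.

\begin{lemma}[The first two coordinates]\label{two}
The mapping $\Phi$ has the following properties.
\begin{itemize}
\item[$(i)$] $\Phi^{-1}(0)=\{(x,0,0):\ x\geq0\}\cup\{(0,y,0):\ y\geq0\}$.
\item[$(ii)$] The origin is the only critical point of $\Phi$.
\item[$(iii)$] We have $a_\Phi>0$ on $\{x=0,\ y>0\}$ and $a_\Phi<0$ on $\{y=0,\ x>0\}$.
\item[$(iv)$] Let $r>0$ and $a_\Phi(\xi)=0$. If $x>0$ and $y>0$, then $b_\Phi(\xi)<0$. Otherwise $b_\Phi(\xi)>0$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $s$ has the same sign as $z$, and $u=\psi$ on $\{z=0\}$. The function $r-x-y$ is negative for $x,y>0$, it vanishes on the boundary of this quadrant and it is positive elsewhere. This gives $(i)$.

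\step{1}{Derivatives along the level sets of $s$}
Outside the origin we have $s_z=r^2+\eta'(z)+\eta'(-z)>0$. There we define
$$
U_1=u_x-\frac{s_x}{s_z}u_z\quad\text{and}\quad U_2=u_y-\frac{s_y}{s_z}u_z.
$$
These are the derivatives of $u$ with respect to $x$ and $y$ in the coordinates $(x,y,s)$. Since $X_\Phi=\nabla u\times\nabla s$, we get
\begin{equation}\label{XU}
X_\Phi^1=s_zU_2,\quad X_\Phi^2=-s_zU_1,\quad a_\Phi=s_z(xU_2-yU_1),\quad b_\Phi=s_z(xU_1+yU_2).
\end{equation}

Let $S(x,y,z)=(y,x,-z)$. From \eqref{defPhi} we see that $s\circ S=-s$ and $u\circ S=u-s$. It follows that $U_1\circ S=U_2$, $U_2\circ S=U_1$ and $s_z\circ S=s_z$, and thus $a_\Phi\circ S=-a_\Phi$ and $b_\Phi\circ S=b_\Phi$. So the claims $(ii)$, $(iii)$ and $(iv)$ are invariant under $S$ and we may assume that $z\geq0$.

For $z\geq0$ we have $u=x^2z+\psi-\eta(s)y$, $s_x=2xz$ and $s_y=2yz$. If $r=0$ and $z>0$, then $U_2=-\eta(s)<0$, and this point is not critical. For $r>0$ we compute
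$$
\begin{aligned}
U_1&=2xz\Bigl(1-\frac{x^2}{s_z}\Bigr)+\eta'(r)\frac xr(r-x-y)+\eta(r)\Bigl(\frac xr-1\Bigr),\\
U_2&=-\frac{2x^2yz}{s_z}+\eta'(r)\frac yr(r-x-y)+\eta(r)\Bigl(\frac yr-1\Bigr)-\eta(s),\\
xU_1+yU_2&=2x^2z\Bigl(1-\frac{r^2}{s_z}\Bigr)+\bigl(r\eta'(r)+\eta(r)\bigr)(r-x-y)-\eta(s)y.
\end{aligned}
$$

\step{2}{The signs}
Recall that $s_z\geq r^2$. For $z\geq0$ and $r>0$ we claim that
\begin{equation}\label{cases}
\begin{aligned}
&a)\quad U_1<0&&\text{ if }x\leq0\text{ and }y\geq0,\\
&b)\quad U_2<0&&\text{ if }x>0\text{ and }y\geq0,\\
&c)\quad xU_1+yU_2>0&&\text{ if }y<0.
\end{aligned}
\end{equation}
In case $a)$ we have $r-x-y\geq0$, so all terms of $U_1$ are nonpositive and the third one is negative. In case $b)$ we have $r-x-y\leq0$, and the same is true for $U_2$. In case $c)$ we have $r-x-y>0$, so all terms of $xU_1+yU_2$ are nonnegative and the second one is positive.

Now $(ii)$ and $(iii)$ follow from \eqref{XU} and \eqref{cases}. If $a_\Phi(\xi)=0$, then $(U_1,U_2)=\mu(x,y)$ for some $\mu\in\er$, and $b_\Phi(\xi)=\mu s_zr^2$. In cases $a)$ and $c)$ we get $\mu>0$. In case $b)$ we get $y>0$ and $\mu<0$. This proves $(iv)$.
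\end{proof}

It remains to find a third coordinate which increases along the level curves of $\Phi$.

\begin{lemma}[The third coordinate]\label{third}
There are $\rho>0$ and functions $w_j\in C^\infty(B_{2\rho})$, $j\in\en$, such that
\begin{itemize}
\item[$(i)$] each $w_j$ vanishes near the origin and satisfies $\langle X_\Phi,\nabla w_j\rangle\geq0$,
\item[$(ii)$] the series $w=\sum_jw_j$ converges locally uniformly with all derivatives,
\item[$(iii)$] the mapping $F=(\Phi,w)$ is injective on $B_{2\rho}$ and $J_F>0$ on $B_{2\rho}\setminus\{0\}$.
\end{itemize}
\end{lemma}

\begin{proof}
\step{1}{Exit times}
Write $X=X_\Phi$. The only zeros of $\Phi$ on $\partial B_1$ are $e_1=(1,0,0)$ and $e_2=(0,1,0)$. By Lemma \ref{two} $(iii)$ we have $\langle X(e_1),e_1\rangle<0$ and $\langle X(e_2),e_2\rangle>0$. In particular $\Phi|_{\partial B_1}$ is a local diffeomorphism at these two points. Hence there is an open disc $D\subset\er^2$ centered at $0$ such that $\partial B_1\cap\Phi^{-1}(D)=\Sigma_1\cup\Sigma_2$, where $\Phi$ maps each $\Sigma_i$ diffeomorphically onto $D$, and $X$ points strictly into $B_1$ on $\Sigma_1$ and strictly out of $B_1$ on $\Sigma_2$.

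Put $M=B_1\cap\Phi^{-1}(D)$. For $\xi\in M$ let $\tau_1(\xi)\in(0,\infty]$ be the first time when the trajectory of $-X$ starting at $\xi$ reaches $\partial B_1$. Let $\tau_2(\xi)$ be the same time for $X$. Since $\Phi$ is constant along trajectories, they can reach $\partial B_1$ only in $\Sigma_1\cup\Sigma_2$, and thus transversally. By the implicit function theorem the sets $V_i=\{\tau_i<\infty\}$ are open and $\tau_i$ is smooth on $V_i$. There we have
$$
\langle X,\nabla\tau_1\rangle=1\quad\text{and}\quad\langle X,\nabla\tau_2\rangle=-1.
$$
The sets $\{\tau_i>T\}$, $T<\infty$, are open by the continuous dependence on initial data. They contain the origin because $X(0)=0$.

\step{2}{The level sets of $\Phi$}
Let $V=V_1\cup V_2$ and $c\in D\setminus\{0\}$. By Lemma \ref{two} $(ii)$ the set $\overline{B_1}\cap\Phi^{-1}(c)$ is a compact one-dimensional manifold with exactly two boundary points. So it consists of one arc $\gamma_c$ from $\Sigma_1$ to $\Sigma_2$ and possibly of some closed curves. The closed curves are periodic trajectories in $B_1$, and therefore
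$$
V\cap\Phi^{-1}(c)=\gamma_c\cap B_1.
$$
For $c=0$ the set $V\cap\Phi^{-1}(0)$ consists of two open segments. The flow of $X$ runs along the first from $e_1$ towards $0$ and along the second from $0$ towards $e_2$.

We show that $V$ is relatively closed in $M\setminus\{0\}$. Let $\xi_j\in V$ converge to $\xi\in M\setminus\{0\}$, and put $c_j=\Phi(\xi_j)$ and $c=\Phi(\xi)$. If $c=0$, then $\xi$ lies on one of the two segments and $\xi\in V$. If $c\neq0$, then the initial points of $\gamma_{c_j}$ converge to the initial point of $\gamma_c$. The trajectory $\gamma_c$ leaves the ball transversally in finite time, so the arcs $\gamma_{c_j}$ converge to $\gamma_c$. Thus $\xi\in\gamma_c$ and again $\xi\in V$.

Fix $\rho>0$ with $B_{2\rho}\subset M$. The set $B_{2\rho}\setminus\{0\}$ is connected and it meets $V$. Since $V$ is open and relatively closed, we conclude that $B_{2\rho}\subset V\cup\{0\}$.

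\step{3}{Definition of $w$}
With the convention $\eta(-\infty)=\eta'(-\infty)=0$ we define on $M$
$$
w_j=\kappa_j\bigl(\eta(j-\tau_2)-\eta(j-\tau_1)\bigr).
$$
By Step 1 these functions are smooth and vanish near the origin. We choose $\kappa_j>0$ so small that $w=\sum_jw_j$ converges with all derivatives on compact subsets of $M$. We have
$$
\langle X,\nabla w_j\rangle=\kappa_j\bigl(\eta'(j-\tau_2)+\eta'(j-\tau_1)\bigr)\geq0,
$$
and the inequality is strict where $\min\{\tau_1,\tau_2\}<j$. By \eqref{jac} we get $J_F=\langle X,\nabla w\rangle>0$ on $V$. So $w$ is strictly increasing along each $\gamma_c\cap B_1$. It is also strictly increasing along the broken line from $e_1$ through $0$ to $e_2$, as it is continuous at $0$. By Step 2 the mapping $F$ is injective on $V\cup\{0\}$.
\end{proof}

We apply Lemma \ref{filling} to this $F$ and $\rho$ and we define
\begin{equation}\label{deff}
f=\begin{cases}F&\text{ on }B_\rho,\\H&\text{ on }\er^3\setminus B_\rho.\end{cases}
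\end{equation}
This is a smooth homeomorphism of $\er^3$ with $f(0)=0$ and $J_f>0$ outside the origin. We fix a ball $\Omega\supset B_{2\rho}$ centered at the origin such that $f$ is the identity outside a compact subset of $\Omega$.

\section{Stability of the critical point and proof of Theorem \ref{main}}

In this section we show that the critical point of $\Phi$ survives every perturbation which is small in $C^3$.

\begin{thm}\label{stable}
For every $\rho_0>0$ there is $\epsilon>0$ such that every $h\in C^3(\overline{B_{\rho_0}},\er^2)$ with $\|h-\Phi\|_{C^3(\overline{B_{\rho_0}})}<\epsilon$ has a critical point in $B_{\rho_0}$.
\end{thm}

\begin{proof}
\step{1}{A sign attached to a mapping close to $P$}
Fix $\xi\in\mathcal Q$ with $|\xi|=1$. By \eqref{model} the function $a_P$ vanishes at $\xi$, and its derivative in the direction perpendicular to the coordinate plane containing $\xi$ does not. Choose a closed segment $I_\xi\subset B_2$ in this direction, centered at $\xi$. We take it so short that it does not meet the other two coordinate planes and that the derivative of $a_P$ along $I_\xi$ has no zero. Note that $D_z(P_1+P_2)=r^2>0$ on $I_\xi$.

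There is $\nu_\xi>0$ such that every $h$ in
$$
\mathcal U_\xi=\bigl\{h\in C^2(\overline{B_2},\er^2):\ \|h-P\|_{C^2(\overline{B_2})}<\nu_\xi\bigr\}
$$
has the following three properties. The derivative of $a_h$ along $I_\xi$ has the same sign as that of $a_P$, the values of $a_h$ at the endpoints of $I_\xi$ have opposite signs, and $D_z(h_1+h_2)>0$ on $I_\xi$. So $a_h$ has a unique zero $q_\xi(h)\in I_\xi$. It depends continuously on $h$ and $q_\xi(P)=\xi$. We define the continuous function
$$
\beta_\xi:\mathcal U_\xi\to\er,\qquad\beta_\xi(h)=b_h(q_\xi(h)).
$$
We claim that
\begin{equation}\label{nonzero}
\beta_\xi(h)\neq0\quad\text{if }h\in\mathcal U_\xi\text{ has no critical point in }B_2.
\end{equation}
Indeed, suppose that $a_h=b_h=0$ at a point of $I_\xi$. As $r>0$ there, \eqref{defab} gives $X_h^1=X_h^2=0$. From $\langle X_h,\nabla(h_1+h_2)\rangle=0$ and $D_z(h_1+h_2)>0$ we then get $X_h^3=0$.

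\step{2}{The signs of $\Phi$}
For $\lambda>0$ put $\Phi_\lambda=\lambda^{-3}\Phi(\lambda\,\cdot)$. Then $\Phi_\lambda\to P$ on $\overline{B_2}$ with all derivatives as $\lambda\to0$. We claim that
\begin{equation}\label{signPhi}
\sigma(\xi)\beta_\xi(\Phi_\lambda)>0\quad\text{whenever }\Phi_\lambda\in\mathcal U_\xi.
\end{equation}
Parts $(iii)$ and $(iv)$ of Lemma \ref{two} are invariant under scaling, so they hold for $\Phi_\lambda$. By $(iv)$ we have to show that $q=q_\xi(\Phi_\lambda)$ lies in the wedge $\{x>0,\ y>0\}$ exactly when $\sigma(\xi)=-1$. We compare with \eqref{defsigma} in four cases.
\begin{itemize}
\item Let $\xi=(x,y,0)$. Then $I_\xi$ is vertical, so $q$ lies in the wedge if and only if $x,y>0$.
\item Let $\xi=(0,y,z)$ with $y<0$, or $\xi=(x,0,z)$ with $x<0$. Then $I_\xi$ does not meet the wedge.
\item Let $\xi=(0,y,z)$ with $y>0$. Then $a_{\Phi_\lambda}(\xi)>0$ by $(iii)$ and $D_xa_P(\xi)=-2y^3z$. Hence the first coordinate of $q$ has the sign of $z$, and $q$ lies in the wedge if and only if $z>0$.
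\item Let $\xi=(x,0,z)$ with $x>0$. Then $a_{\Phi_\lambda}(\xi)<0$ by $(iii)$ and $D_ya_P(\xi)=-2x^3z$. Hence the second coordinate of $q$ has the sign of $-z$, and $q$ lies in the wedge if and only if $z<0$.
\end{itemize}
This proves \eqref{signPhi}.

\step{3}{Choice of the center and of the scale}
Assume for contradiction that $h^j\to\Phi$ in $C^3(\overline{B_{\rho_0}})$ and that no $h^j$ has a critical point in $B_{\rho_0}$. For a $C^2$ mapping $h$ put
$$
T_h=(D_{xz}h_1,\ D_{yz}h_2,\ D_{xx}h_1).
$$
We have $T_\Phi(\xi)=2\xi+o(|\xi|)$ and $T_{h^j}\to T_\Phi$ uniformly. By Brouwer's theorem, for large $j$ there are points $\xi_j\to0$ with
\begin{equation}\label{center}
T_{h^j}(\xi_j)=0.
\end{equation}
We set
$$
\delta_j=|Dh^j(\xi_j)|^{1/2}+|D^2h^j(\xi_j)|.
$$
Then $\delta_j>0$ because $\xi_j$ is not a critical point, and $\delta_j\to0$ because $D\Phi(0)=0$ and $D^2\Phi(0)=0$. Consider the linear and the quadratic mapping
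$$
A^j(\xi)=\delta_j^{-2}Dh^j(\xi_j)\xi\quad\text{and}\quad Q^j(\xi)=\tfrac12\delta_j^{-1}D^2h^j(\xi_j)(\xi,\xi).
$$
They satisfy $|DA^j|^{1/2}+|D^2Q^j|=1$. After passing to a subsequence we have $A^j\to A$ and $Q^j\to Q$, and using \eqref{center} we obtain
\begin{equation}\label{limit}
(A,Q)\neq(0,0)\quad\text{and}\quad T_Q=0.
\end{equation}

For $0<\lambda\leq\rho_0/4$ and large $j$ we define on $\overline{B_2}$
$$
h^j_\lambda(\xi)=\lambda^{-3}\bigl(h^j(\xi_j+\lambda\xi)-h^j(\xi_j)\bigr).
$$
These mappings have no critical points. With $\epsilon_j=\|h^j-\Phi\|_{C^3(\overline{B_{\rho_0}})}+|\xi_j|\to0$ we have
\begin{equation}\label{taylor}
\Bigl\|h^j_\lambda-P-\frac{\delta_j}{\lambda}Q^j-\frac{\delta_j^2}{\lambda^2}A^j\Bigr\|_{C^2(\overline{B_2})}\leq C(\lambda+\epsilon_j),
\end{equation}
where $C$ does not depend on $j$ and $\lambda$. Indeed, the mapping inside the norm vanishes at the origin together with its first two derivatives. Its third derivative at $\xi$ is $D^3h^j(\xi_j+\lambda\xi)-D^3\Phi(0)$, which is bounded by $C(\lambda+\epsilon_j)$.

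\step{4}{Passing the signs to small scales}
Fix $\xi\in\mathcal Q$ with $|\xi|=1$ and a number $0<t<\min\{1,\rho_0/4\}$. For large $j$ we have $\delta_j/t<t$ and $\epsilon_j<t$, and \eqref{taylor} gives
$$
\|h^j_\lambda-P\|_{C^2(\overline{B_2})}\leq C_1t\quad\text{for all }\lambda\in[\delta_j/t,\ t],
$$
with $C_1$ independent of $j$ and $t$. Assume that $C_1t<\nu_\xi$. Then $\lambda\mapsto h^j_\lambda$ is a continuous path in $\mathcal U_\xi$ on this interval, and by \eqref{nonzero} the function $\beta_\xi$ has constant sign along it.

As $j\to\infty$, one end $h^j_t$ of the path converges in $C^2(\overline{B_2})$ to $\Phi_t\in\mathcal U_\xi$. By \eqref{signPhi} the constant sign is therefore $\sigma(\xi)$ for large $j$. By \eqref{taylor} the other end $h^j_{\delta_j/t}$ converges to $P+tQ+t^2A\in\mathcal U_\xi$. It follows that
\begin{equation}\label{weak}
\sigma(\xi)\beta_\xi(P+tQ+t^2A)\geq0\quad\text{for all sufficiently small }t>0.
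\end{equation}

\step{5}{The contradiction}
If $Q\neq0$ we put $R=Q$ and $m=1$. Otherwise we put $R=A$ and $m=2$. In both cases $R\neq0$ by \eqref{limit}. From \eqref{linear} we obtain
$$
b_{P+tQ+t^2A}=t^m\ell_R+O(t^{m+1})\quad\text{uniformly on }\overline{B_2}.
$$
Moreover $q_\xi(P+tQ+t^2A)\to\xi$ as $t\to0$. We divide \eqref{weak} by $t^m$ and let $t\to0+$ to get $\sigma(\xi)\ell_R(\xi)\geq0$. This holds for every unit vector $\xi\in\mathcal Q$, and by homogeneity on the whole of $\mathcal Q$.

Now we use Lemma \ref{parity}. If $R=A$, it gives $R=0$. If $R=Q$, it gives $R=(\alpha xz+\gamma x^2,\beta yz+\gamma y^2)$. Then $T_R=(\alpha,\beta,2\gamma)$, and \eqref{limit} implies that $R=0$ again. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The mapping $f$ from \eqref{deff} satisfies $(i)$. Its first two coordinates are equal to $\Phi$ on $\overline{B_\rho}$. So $(ii)$ follows from \eqref{jac} and from Theorem \ref{stable}, applied to $h=(g_1,g_2)$ and $\rho_0=\rho$.

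Let $n>3$ and write points of $\er^n$ as $(\xi,\xi')\in\er^3\times\er^{n-3}$. Suppose that diffeomorphisms $g^j$ converge to $f\times\id$ in $C^3$ on a neighborhood of the origin. Their last $n-3$ coordinates converge to $\xi'$. By the implicit function theorem there are $0<\rho_0\leq\rho$ and, for large $j$, mappings $v_j:\overline{B_{\rho_0}}\to\er^{n-3}$ with $v_j\to0$ in $C^3$ such that the last $n-3$ coordinates of
$$
\xi\mapsto g^j(\xi,v_j(\xi))
$$
vanish. The derivative of this mapping has rank three everywhere. Hence its first three coordinates have nonzero Jacobian, and its first two coordinates have no critical point. But they converge to $\Phi$ in $C^3(\overline{B_{\rho_0}})$, which contradicts Theorem \ref{stable}.
\end{proof}

\section{Approximation in Sobolev spaces - Proof of Theorem \ref{sobolev}}

\begin{proof}[Proof of Theorem \ref{sobolev} $(i)$]
For $k>3+\frac np$ the space $W^{k,p}$ on a ball in $\er^n$ is compactly embedded into $C^3$ on the closed ball. If a subsequence of $g_m$ were bounded in $W^{k,p}$, then a further subsequence would converge to our homeomorphism in $C^3$. This contradicts Theorem \ref{main}.
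\end{proof}

For the second part we first compose $f$ with a mapping that destroys its cubic Taylor polynomial. This is cheap in $W^{k,p}$ for $k<3+\frac3p$. Afterwards the singular point can be removed by a change in the target.

\begin{proof}[Proof of Theorem \ref{sobolev} $(ii)$]
Note that $k\leq5$. We fix an even smooth function $\chi:\er\to[0,1]$ which is nonincreasing on $[0,\infty)$, equal to $1$ near $0$ and equal to $0$ on $[\frac12,\infty)$.

\step{1}{A change of variables in the domain}
Let $\omega:\er\to\er$ be smooth and strictly increasing, with $\omega(t)=t^7$ near $0$ and $\omega(t)=t$ for $|t|\geq\frac12$. The mapping
$$
\xi\mapsto\bigl(x+\chi(y)\chi(z)(\omega(x)-x),\ y,\ z\bigr)
$$
is a smooth homeomorphism, and its proper convex combinations with the identity are diffeomorphisms. Let $\Psi$ be the composition of this mapping with the two analogous mappings which change $y$ and $z$. Then $\Psi$ is a smooth homeomorphism and $\Psi(\xi)=(x^7,y^7,z^7)$ near the origin. It is a $C^\infty$ limit of diffeomorphisms which are equal to the identity outside $B_1$.

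For $0<\lambda<\rho/2$ put $\Psi_\lambda(\xi)=\lambda\Psi(\xi/\lambda)$. The difference
$$
(\Phi\circ\Psi_\lambda-\Phi)(\xi)=\lambda^3(\Phi_\lambda\circ\Psi-\Phi_\lambda)(\xi/\lambda)
$$
vanishes outside $B_\lambda$. Its derivatives of order $i\leq5$ are bounded by $C\lambda^{3-i}$, since the mappings $\Phi_\lambda=\lambda^{-3}\Phi(\lambda\,\cdot)$ are bounded in $C^5(\overline{B_1})$. As $3-k+\frac3p>0$, we obtain
\begin{equation}\label{cheap}
\Phi\circ\Psi_\lambda\to\Phi\quad\text{in }W^{k,p}(B_\rho)\text{ and in }C^2(\overline{B_\rho})\text{ as }\lambda\to0.
\end{equation}

\step{2}{Derivatives are controlled by values}
Fix $\lambda$ and put $G=\Phi\circ\Psi_\lambda$. In Steps 2 and 3 constants may depend on $\lambda$. We claim that on some open neighborhood $O\subset B_\lambda$ of the origin
\begin{equation}\label{power}
|D^iG|\leq C|G|^{1-i/7}\quad\text{for }1\leq i\leq5.
\end{equation}
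By \eqref{defPhi} both coordinates of $\Phi$ are linear combinations, with smooth coefficients, of
\begin{equation}\label{terms}
x^2z,\quad y^2z,\quad\eta(z),\quad\eta(-z),\quad\eta(s),\quad\eta(-s)\quad\text{and}\quad\psi.
\end{equation}
The first six functions are bounded by $|s|=|\Phi_1+\Phi_2|$. By the definition of $u$ we then also have $|\psi|\leq C|\Phi|$ on $B_1$. If $v$ is smooth, then locally $|D^i(v^7)|\leq C|v^7|^{1-i/7}$. So it is enough to check that each function in \eqref{terms}, composed with $\Psi_\lambda$, is the seventh power of a smooth function near the origin.

There we have $\Psi_\lambda(\xi)=\lambda^{-6}(x^7,y^7,z^7)$, so this is clear for the first two functions. For the next four we use $\eta(t)=\eta(7t)^7$. Finally,
$$
\psi\circ\Psi_\lambda=\lambda^{-6}\eta(\lambda^{-6}\varrho)\,m,\quad\text{where }\varrho=\sqrt{x^{14}+y^{14}}\text{ and }m=\varrho-x^7-y^7.
$$
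In $\er^2\setminus\{0\}$ the function $m$ vanishes only on the two positive half-axes, and near them $m=-2x^7y^7/(\varrho+x^7+y^7)$. Hence the real root $m^{1/7}$ is smooth and positively homogeneous on $\er^2\setminus\{0\}$, and $\eta(7\lambda^{-6}\varrho)m^{1/7}$ is smooth on $\er^2$. This proves \eqref{power}.

\step{3}{Removing the singular point}
Write points of the target as $(c,t)\in\er^2\times\er$. Fix $\tau>0$ so small that
$$
Z=\{|c|\leq\tau,\ |t|\leq\tau\}\subset f(\Psi_\lambda(O))\subset f(B_\lambda).
$$
For $0<\delta<\tau$ we define
$$
\Lambda_\delta(c,t)=\Bigl(\bigl[1-\chi(|c|/\delta)\chi(t/\tau)\bigr]c,\ t\Bigr).
$$
This mapping is the identity outside $Z$. The factor in the square brackets is nonnegative and nondecreasing in $|c|$. So the proper convex combinations of $\Lambda_\delta$ with the identity are diffeomorphisms.

On $B_\rho$ the first two coordinates of $\Lambda_\delta\circ f\circ\Psi_\lambda$ are
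$$
G_\delta=G-\chi\bigl(w\circ\Psi_\lambda/\tau\bigr)\,\delta\,\Theta(G/\delta),\quad\text{where }\Theta(c)=\chi(|c|)c.
$$
The support of $G_\delta-G$ lies in $O\cap\{|G|\leq\delta\}$. A derivative of $\delta\Theta(G/\delta)$ of order $1\leq i\leq5$ is a sum of terms bounded by $C\delta^{1-l}|D^{i_1}G|\cdots|D^{i_l}G|$ with $i_1+\dots+i_l=i$. On this support each of them is at most $C\delta^{1-i/7}$ by \eqref{power}. Hence $G_\delta\to G$ in $C^5(\overline{B_\rho})$, and we fix $\delta$ with $\|G_\delta-G\|_{C^5(\overline{B_\rho})}<\lambda$.

The first two coordinates of $\Lambda_\delta$ vanish near the origin, and thus on $f(B_\mu)$ for some $0<\mu<\lambda$. By Lemma \ref{filling} we can change $f$ inside $B_\mu$ to a smooth diffeomorphism $\tilde f$ of $\er^3$, and $\tilde f(B_\mu)=f(B_\mu)$. So the first two coordinates of $\Lambda_\delta\circ\tilde f\circ\Psi_\lambda$ on $B_\rho$ are still $G_\delta$. In this composition we replace $\Lambda_\delta$ and $\Psi_\lambda$ by diffeomorphisms which are close to them in $C^5$ and which are equal to the identity outside $Z$ and $B_\lambda$, respectively. We obtain a smooth diffeomorphism $g^\lambda$ of $\er^3$ with
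\begin{equation}\label{glambda}
g^\lambda=f\text{ outside }B_\lambda\quad\text{and}\quad\bigl\|(g^\lambda_1,g^\lambda_2)-\Phi\circ\Psi_\lambda\bigr\|_{C^5(\overline{B_\rho})}<\lambda.
\end{equation}

\step{4}{Correction of the third coordinate}
We have no estimate for $g^\lambda_3$, so we use only a small multiple of it. Let $w_j$ be the functions from Lemma \ref{third} and fix $\theta\in C_c^\infty(B_\rho)$ with $\theta=1$ on $B_{\rho/2}$. Given $m\in\en$, we choose $\lambda<\min\{\rho/2,1/m\}$ such that $w_1,\dots,w_m$ vanish on $B_{2\lambda}$. Then we choose $\epsilon_m>0$ with $\epsilon_m\|g^\lambda_3\|_{C^5(\overline{B_\rho})}<1/m$ and we set
$$
g_m=\Bigl(g^\lambda_1,\ g^\lambda_2,\ f_3+\theta\Bigl(\epsilon_mg^\lambda_3-\sum_{j>m}w_j\Bigr)\Bigr).
$$
By \eqref{cheap}, \eqref{glambda} and Lemma \ref{third} $(ii)$ we have $g_m\to f$ in $W^{k,p}(\Omega)$ and in $C^2(\overline\Omega)$, and $g_m=f$ outside $B_\rho$. In particular $J_{g_m}>0$ outside $B_{\rho/2}$ for large $m$.

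On $B_{\rho/2}$ the third coordinate of $g_m$ is $\epsilon_mg^\lambda_3+\sum_{j\leq m}w_j$. The sum vanishes on $B_{2\lambda}$, and $(g^\lambda_1,g^\lambda_2)=\Phi$ on $B_{\rho/2}\setminus B_\lambda$. Therefore \eqref{jac} and Lemma \ref{third} $(i)$ give
$$
J_{g_m}=\epsilon_mJ_{g^\lambda}+\sum_{j\leq m}\langle X_\Phi,\nabla w_j\rangle>0\quad\text{on }B_{\rho/2}.
$$
So for large $m$ the mapping $g_m$ is a local diffeomorphism of $\er^3$ which is the identity outside $\Omega$. It is proper, hence a covering of $\er^3$, and thus a diffeomorphism.
\end{proof}

\section{The Lavrentiev gap - Proof of Theorem \ref{gap}}

\begin{proof}[Proof of Theorem \ref{gap}]
Here $|D^kg|$ is the Euclidean norm of the full tensor of derivatives of order $k$. Let $f$ and $\epsilon$ be as in Theorem \ref{main}. Since $k>3+\frac32$, the Sobolev and Poincar\'e inequalities give
$$
\|v\|_{C^3(\overline\Omega)}\leq C_0\|D^kv\|_{L^2(\Omega)}\quad\text{for }v\in W^{k,2}_0(\Omega,\er^3).
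$$
By Theorem \ref{main} $(ii)$ every diffeomorphism $g\in\id+W^{k,2}_0(\Omega,\er^3)$ therefore satisfies
\begin{equation}\label{distance}
\delta_0\int_\Omega|D^k(g-f)|^2\geq d,\qquad\text{where }d=\frac{\delta_0\epsilon^2}{C_0^2}.
\end{equation}

Since $J_f>0$ a.e., we can find positive numbers $t_i\searrow0$, $i\geq1$, such that the set $\{\xi\in\Omega:\ J_f(\xi)<t_i\}$ has measure at most $2^{-i-1}d$. We define
$$
\varphi(t)=\sum_{i=1}^\infty\max\Bigl\{1-\frac t{t_i},0\Bigr\}\text{ for }t>0\quad\text{and}\quad\varphi(t)=+\infty\text{ for }t\leq0.
$$
This function is convex, it is finite on $(0,\infty)$ and it tends to $+\infty$ as $t\to0+$. Thus $W$ satisfies (W1) and (W2). Moreover $\int_\Omega\varphi(J_f)\leq d/2$.

We put $\zeta=-2\Delta f+2\delta_0(-\Delta)^kf$. It has compact support in $\Omega$ because $f$ is the identity near $\partial\Omega$. For every $g\in\id+W^{k,2}_0(\Omega,\er^3)$ integration by parts gives
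$$
E(g)-E(f)=\int_\Omega\Bigl(|D(g-f)|^2+\delta_0|D^k(g-f)|^2+\varphi(J_g)-\varphi(J_f)\Bigr).
$$
If $g$ is a diffeomorphism, then \eqref{distance} and $\varphi\geq0$ imply that $E(g)\geq E(f)+d/2$. Since $f$ is an admissible $C^\infty$ homeomorphism of finite energy, the proof is complete.
\end{proof}

\end{document}
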